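\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, margin = 2.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mom}{\mathsf{m}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\MAT}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}
\newtheorem{COROLLARY}[THEOREM]{Corollary}

\begin{document}

\title[Lagrangian products of Weyl alcoves]
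{Lagrangian products of Weyl alcoves via relativistic Toda chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every root system, the Lagrangian product of a Weyl alcove
with a convex open set invariant under the Weyl group is symplectomorphic to an
explicit toric domain. Such a statement was previously available for boxes and,
in a weaker form, for the root systems $A_n$. The proof uses the Lax matrices
of an open relativistic Toda chain at imaginary speed of light, solved by $LDU$
factorization. By a separate elementary argument we also settle the question
whether the interior of the regular $24$-cell is a symplectic ball: it is.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SECTION:Intro}
That a Lagrangian product can be a toric domain in disguise goes back to
Traynor's description of the symplectic ball as a simplex times a cube
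\cite{Tr95, LMS13}. The phenomenon became a subject of its own when Ramos
showed that the product of two discs is toric \cite{Ra17}. A Lagrangian product
is the phase space of a billiard, and its symplectic invariants are hard to
compute. For toric domains, on the other hand, a large theory of capacities
and embeddings is available. Identifying the two is a subtle matter, as the
product of two pentagons that disproved Viterbo's conjecture shows \cite{HO}.

Among polytopes, the natural candidates are the billiard tables that tile
space by reflections, that is, the alcoves of root systems. Two families have
been settled. Ramos and Sepe treated boxes, which correspond to
$A_1 \times \cdots \times A_1$ \cite{RS19}. Ostrover, Ramos and Sepe treated
the root systems $A_n$ \cite{ORS}. They identified the product of the alcove
and a bounded symmetric convex set with a toric domain, up to an arbitrarily
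small loss of scale, and obtained a symplectomorphism when the toric domain is
a ball. Their proof rests on the global action-angle theory of the periodic
Toda lattice (see \cite{HeK08}), which is specific to type $A$. To our
knowledge the problem has remained open for all other irreducible root
systems, even for the right isosceles triangle times a disc.

In this paper we solve it for all root systems at once. Let $V$ be an
$n$-dimensional Euclidean space, and let $\Phi$ be a reduced crystallographic
root system spanning $V$, possibly reducible. Write $W$ for its Weyl group,
$\Phi_+$ for the positive roots, $\alpha_1, \ldots, \alpha_n$ for the simple
roots, and $\alpha^\vee = 2 \alpha / (\alpha, \alpha)$ for the coroots. The
fundamental weights are defined by $(\varpi_j, \alpha_k^\vee) = \delta_{j k}$,
and their non-negative span is the closed Weyl chamber $V_+$. The open alcove
is
\begin{equation}\label{alcove}
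    \cA = \{\, q \in V \mid 0 < (\alpha, q) < 1
        \text{ for all } \alpha \in \Phi_+ \,\}.
\end{equation}
For $V$-valued $1$-forms we write
$(\beta \wedge \gamma) = \sum_a \beta_a \wedge \gamma_a$, with components taken
in an orthonormal basis. We equip $V \times V$ with the symplectic form
$\omega = (\dd p \wedge \dd q)$.

On $\bC^n$ we use the coordinates $I_j = \pi |z_j|^2$ and
$\theta_j = \arg(z_j) / 2 \pi \in \bR / \bZ$. The standard symplectic form and
the moment map of the standard torus action are
\begin{equation}\label{moment}
    \omega_0 = \sum_{j = 1}^n \dd I_j \wedge \dd \theta_j
    \quad \text{and} \quad
    \mom(z) = \sum_{j = 1}^n I_j \varpi_j \in V_+.
\end{equation}
Call an open set $D \subseteq V$ \emph{balanced} if $\conv(W y) \subseteq D$
for every $y \in D$. Every $W$-invariant convex open set is balanced. Our main
result is that for each balanced $D$, bounded or not, there is a
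symplectomorphism
\begin{equation}\label{main}
    \cA \times D \;\cong\; X_D = \{\, z \in \bC^n \mid \mom(z) \in D \,\}.
\end{equation}
The shape of the answer is easy to guess. Unfolding the billiard identifies the
two sides outside sets of measure zero. That identification is discontinuous,
and the problem is to replace it by a diffeomorphism.

Our method comes from the solution algorithm for open relativistic Toda chains.
We follow the scheme of Pusztai \cite{Pu19}, which extends that of Ruijsenaars
\cite{Ru90}: the Lax matrix is derived from a lower bidiagonal matrix, and the
particle positions are read off from the principal minors of a matrix
exponential. We run this scheme in an arbitrary semisimple group and at
imaginary speed of light. The Lax matrix then becomes unitary, so its spectrum
is a point of the alcove. The phase space becomes $\bC^n$, and the particle
positions become the moment map \eqref{moment}. Finally, the principal minors
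are sums of exponentials with non-negative coefficients, which gives the
estimates we need. The roles are thus the reverse of those in \cite{ORS}, where
the alcove is a limit of potential wells and the Toda Hamiltonians generate the
torus action.

Several ingredients are known. Relativistic Toda chains on double Bruhat cells
of Coxeter elements were studied in \cite{HKKR}. The unitary Lax matrices below
form a symplectic leaf of a compact Poisson--Lie group, in the coordinates of
Soibelman and Lu \cite{So91, Lu99}. In type $A$ they are unitary Hessenberg or
CMV matrices, whose action-angle variables were found by Killip and Nenciu
\cite{KN07}. Approximating a billiard by a family of smooth integrable systems
is the strategy of \cite{Ra17, RS19, ORS}. Apart from textbook Lie theory, our
proof of \eqref{main} is self-contained.

The paper is organized as follows. Section~\ref{SECTION:Lax} introduces the
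unitary and the bidiagonal Lax matrices. In Section~\ref{SECTION:AA} we
construct an explicit symplectomorphism $\cA \times V \to \bC^n$
(Theorem~\ref{THEOREM:AA}). In Section~\ref{SECTION:Domains} we rescale it and
deduce \eqref{main} (Theorem~\ref{THEOREM:main}). There we also treat the
regular $24$-cell. Chaidez and Hutchings found that its Reeb dynamics resembles
that of a ball \cite{CH21}, and whether its interior is symplectomorphic to one
is recorded as open in \cite[Example 1.9]{HK25}.
Theorem~\ref{THEOREM:24cell} gives an affirmative answer. Its proof is again by
exhaustion, but needs no Lax matrix. Section~\ref{SECTION:Discussion} discusses
the limits of these results.

\section{Lax matrices}\label{SECTION:Lax}
We first fix our conventions for semisimple groups. For $G = SL_{n + 1}(\bC)$
everything below reduces to triangular matrices and leading principal minors.

\subsection{Group-theoretic preliminaries}
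Let $G$ be the simply connected complex semisimple group with root system
$\Phi$. Let $H = \exp(V_\bC)$ be its maximal torus, and $U$, $U^-$ the upper and
lower unipotent subgroups. The value of a weight $\mu$ at $t = e^\tau$ is
$t^\mu = e^{(\mu, \tau)}$, and $t$ is \emph{regular} if $t^\alpha \neq 1$ for
all roots $\alpha$. Fix the homomorphisms $\phi_j \colon SL_2(\bC) \to G$
attached to the simple roots. Transposition and conjugate transposition of
$2 \times 2$ matrices extend through the $\phi_j$ to anti-automorphisms
$g \mapsto g^T$ and $g \mapsto g^*$ of $G$. The subgroup
$K = \{ g \mid g^* g = 1 \}$ is maximal compact.

The fundamental representation with highest weight $\varpi_j$ carries a
Hermitian product, linear in the second argument, for which $g^*$ is the
adjoint of $g$. With a unit highest weight vector $v_j$, the $j$th principal
minor is
\begin{equation}
    \Delta_j(g) = \langle v_j, g v_j \rangle.
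\end{equation}
It takes the value $t^{\varpi_j}$ on $U^- t U$. Since $U$ and the groups
$\phi_k(SL_2)$ with $k \neq j$ fix $v_j$, we have
\begin{equation}\label{minor_of_product}
    \Delta_j \big( \phi_1(m_1) \cdots \phi_n(m_n) \, u \big) = (m_j)_{1 1}
    \qquad
    (m_k \in SL_2(\bC), \; u \in U).
\end{equation}

Put $\dot s_j = \phi_j \left[ \begin{smallmatrix} 0 & -1 \\ 1 & 0
\end{smallmatrix} \right]$. For $w \in W$ let $\dot w \in K$ be the product of
these elements along a reduced word. Let $c = s_1 \cdots s_n$ be the Coxeter
element and $\cC = U \dot c \, U$. The Bruhat decomposition gives
\begin{equation}\label{Bruhat}
    \cC = (U \dot s_1 U) \cdots (U \dot s_n U),
    \qquad
    U \dot s_j U = \bigcup_{\zeta \in \bC} \phi_j \MAT{\zeta}{-1}{1}{0} U.
\end{equation}

\begin{LEMMA}\label{LEMMA:cells}
The sets $e^x \cC e^{-x}$ with $x \in V$ are pairwise disjoint. If the lower
left entry of $m_j \in SL_2(\bC)$ is $e^{-(\alpha_j, x)}$ for each $j$, then
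$\phi_1(m_1) \cdots \phi_n(m_n) \in e^x \cC e^{-x}$.
\end{LEMMA}

\begin{proof}
We have $e^x \cC e^{-x} = U \dot c \, e^{c^{-1} x - x} U$, and $c$ fixes no
nonzero vector. So the first claim follows from the uniqueness in the Bruhat
decomposition. For the second, a matrix of determinant one with $r \neq 0$
factors as
\begin{equation}\label{2x2}
    \MAT{a}{b}{r}{d} =
    \MAT{1}{a / r}{0}{1} \MAT{0}{-1 / r}{r}{0} \MAT{1}{d / r}{0}{1}.
\end{equation}
For $r = e^{-(\alpha_j, x)}$ the image of the middle factor under $\phi_j$ is
$e^x \dot s_j e^{-x}$. Hence $\phi_j(m_j) \in e^x U \dot s_j U e^{-x}$, and
\eqref{Bruhat} applies.
\end{proof}

\subsection{Unitary and bidiagonal forms}
For $a \in \bC^n$ with all $|a_j| < 1$, put $r_j = (1 - |a_j|^2)^{1/2}$ and
define the unitary Lax matrix
\begin{equation}\label{cL}
    \cL(a) = \phi_1 \MAT{a_1}{-r_1}{r_1}{\bar a_1} \cdots
        \phi_n \MAT{a_n}{-r_n}{r_n}{\bar a_n} \in K.
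\end{equation}
To compare with \cite{Pu19}, take $\Phi = C_n$ and set $w_j = -r_j^2$ and
$x_j = \bar a_j / \bar a_{j - 1}$, where $a_0 = 1$. In the defining
representation the trace of \eqref{cL} is then
\[
    x_1 + \sum_{j = 1}^{n - 1} (x_j^{-1} + x_{j + 1}) (1 + w_j)
    + x_n^{-1} (1 + w_n).
\]
This is twice the Hamiltonian of \cite{Pu19} at $\kappa = 0$. There $w_j$ is a
positive multiple of the squared inverse speed of light, whereas here it is
negative.

For $t \in H$, put $t_j = t^{\varpi_j}$ and define
\begin{equation}\label{L}
    L(t) = \phi_1 \MAT{t_1}{0}{1}{t_1^{-1}} \cdots
        \phi_n \MAT{t_n}{0}{1}{t_n^{-1}} \in U^- t.
\end{equation}
In type $A$, with the usual numbering, this matrix is lower bidiagonal.

\begin{LEMMA}\label{LEMMA:normal_forms}
\begin{enumerate}
\item[(i)] Let $x \in V$ and $M \in K \cap e^x \cC e^{-x}$. Then $M = \cL(a)$,
where $a_j = \Delta_j(M)$, and $1 - |a_j|^2 = e^{-2 (\alpha_j, x)}$.
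\item[(ii)] $L(t)$ is the only element of $\cC \cap U^- t$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
(i) Let $B_+ = \exp(V) U$. As $a_j$ runs over the unit disc, $a_j / r_j$ runs
over $\bC$. So by \eqref{Bruhat} and \eqref{2x2}, every element of
$B_+ \dot s_j B_+$ is a matrix of the form of the $j$th factor in \eqref{cL},
multiplied on the right by an element of $B_+$. Now
$M \in (B_+ \dot s_1 B_+) \cdots (B_+ \dot s_n B_+)$. Working from left to
right we find $M \in \cL(a) B_+$ for some $a$. Since $K \cap B_+ = \{ 1 \}$, we
get $M = \cL(a)$. The formula for $a_j$ follows from \eqref{minor_of_product},
and the one for $1 - |a_j|^2$ from Lemma~\ref{LEMMA:cells}.

(ii) We have $L(t) \in \cC$ by Lemma~\ref{LEMMA:cells}. By \eqref{Bruhat}, any
$M \in \cC$ has the form
\[
    M = \phi_1 \MAT{\zeta_1}{-1}{1}{0} \cdots \phi_n \MAT{\zeta_n}{-1}{1}{0} u
    \qquad (u \in U),
\]
and $\zeta_j = \Delta_j(M)$ by \eqref{minor_of_product}. If also $M \in U^- t$,
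then $M$ and $L(t)$ have the same principal minors. Therefore
$L(t)^{-1} M \in U \cap U^- = \{ 1 \}$.
\end{proof}

For regular $t$ there is a unique $\nu(t) \in U^-$ such that
\begin{equation}\label{nu}
    L(t) = \nu(t)^{-1} \, t \, \nu(t).
\end{equation}
It is found by induction on the height of the roots, and it depends
holomorphically on $t$. We shall need the size of its extremal matrix entries.

\begin{LEMMA}\label{LEMMA:extremal}
Let $q \in \cA$ and $t = e^{2 \pi \ri q}$. For $\alpha \in \Phi_+$ put
\[
    \lambda_\alpha = \ln |1 - t^\alpha| = \ln(2 \sin \pi (\alpha, q)).
\]
If $\mu \in W \varpi_j$, then the component of $\nu(t) v_j$ of weight $\mu$ has
norm
\begin{equation}\label{extremal}
    \exp \Big( \sum_{\alpha \in \Phi_+}
        \min \{ 0, (\mu, \alpha^\vee) \} \, \lambda_\alpha \Big).
\end{equation}
\end{LEMMA}

\begin{proof}
Fix an index $k$ and a regular element $t' \in H \cap K$. Put
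$\ell(b) = \phi_k \left[ \begin{smallmatrix} 1 & 0 \\ b & 1 \end{smallmatrix}
\right]$. Let $R \subset U^-$ be generated by the root subgroups of the negative
roots other than $-\alpha_k$. It is normalized by $H$ and by $\phi_k(SL_2)$,
and $\nu(t') \in R \, \ell(b)$ for a unique $b \in \bC$.

Compare the two sides of \eqref{nu} at $t'$ modulo $R$. The right side is
$\ell \big( b (t'^{-\alpha_k} - 1) \big) t'$. The left side is $\ell(b') t'$
with $|b'| = 1$, because the diagonal parts of the factors in \eqref{L} lie in
$K$. Hence
\[
    |b| = |1 - t'^{\alpha_k}|^{-1}.
\]
Since $\dot s_k^{-1} \ell(b) = \phi_k \left[ \begin{smallmatrix} b & 1 \\ -1 & 0
\end{smallmatrix} \right]$ and $b \neq 0$, we can write
\[
    \dot s_k^{-1} \nu(t') = \phi_k \MAT{b}{0}{0}{b^{-1}} \nu' u
    \qquad
    (\nu' \in U^-, \; u \in U).
\]
Then $\nu'^{-1} s_k(t') \nu' = u L(t') u^{-1} \in \cC$, so
Lemma~\ref{LEMMA:normal_forms}(ii) gives $\nu' = \nu(s_k t')$. Thus
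\begin{equation}\label{reflection_step}
    \dot s_k^{-1} \nu(t') \in (H \cap K) \,
        e^{-\ln |1 - t'^{\alpha_k}| \, \alpha_k^\vee} \, \nu(s_k t') \, U.
\end{equation}

For $w \in W$ let $\sigma_w$ be the sum of the vectors
$\lambda_\alpha \alpha^\vee$ over the $\alpha \in \Phi_+$ with
$w^{-1} \alpha \notin \Phi_+$. If $w \alpha_k \in \Phi_+$, then
$\sigma_{w s_k} = \sigma_w + \lambda_{w \alpha_k} w \alpha_k^\vee$. Applying
\eqref{reflection_step} with $t' = w^{-1} t$, we obtain by induction on the
length of $w$ that
\[
    \dot w^{-1} \nu(t) \in (H \cap K) \, e^{w^{-1} \sigma_w} \,
        \nu(w^{-1} t) \, U.
\]
The weight space of $\mu = w \varpi_j$ is spanned by the unit vector
$\dot w v_j$. So the required norm is
$|\Delta_j(\dot w^{-1} \nu(t))| = e^{(\mu, \sigma_w)}$. This equals
\eqref{extremal}, since $(\mu, \alpha^\vee)$ is non-positive for the roots
occurring in $\sigma_w$ and non-negative for the other positive roots.
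\end{proof}

\section{Action-angle map}\label{SECTION:AA}
We now pass from the bidiagonal form to the unitary one. This gives a map from
spectral data to $\bC^n$, which we show to be a symplectomorphism.

\subsection{Positions from principal minors}
For $(q, p) \in \cA \times V$ define
\begin{equation}\label{g}
    t = e^{2 \pi \ri q},
    \qquad
    y = p - \frac{1}{2} \sum_{\alpha \in \Phi_+} \lambda_\alpha \alpha^\vee,
    \qquad
    g = e^y \nu(t).
\end{equation}
Each $\lambda_\alpha$ is a function of $(\alpha^\vee, q)$ alone, so
\begin{equation}\label{shift}
    (\dd y \wedge \dd q) = (\dd p \wedge \dd q) = \omega.
\end{equation}
Let $g = k e^x u$ be the Iwasawa decomposition, with $k \in K$, $x \in V$ and
$u \in U$. Then $g^* g = u^* e^{2 x} u$ is an $LDU$ factorization. The vector
$x = x(q, p)$ of particle positions is therefore given by
\begin{equation}\label{x}
    e^{2 (\varpi_j, x)} = \Delta_j(g^* g) = \| e^y \nu(t) v_j \|^2.
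\end{equation}

By \eqref{nu} we have $g^{-1} t g = L(t)$, whence
\[
    k^{-1} t k = e^x u L(t) u^{-1} e^{-x} \in K \cap e^x \cC e^{-x}.
\]
The vector $k v_j$ is a positive multiple of $g v_j$. So
Lemma~\ref{LEMMA:normal_forms}(i) shows that $k^{-1} t k = \cL(a)$, where
\begin{equation}\label{a}
    a_j = \frac{\Delta_j(g^* t g)}{\Delta_j(g^* g)},
    \qquad
    \bar a_j = \frac{\Delta_j(g^* t^{-1} g)}{\Delta_j(g^* g)},
    \qquad
    1 - |a_j|^2 = e^{-2 (\alpha_j, x)}.
\end{equation}
Finally, we map each unit disc diffeomorphically onto $\bC$ by
\[
    z_j = a_j \left( \frac{-\ln(1 - |a_j|^2)}
        {\pi (\alpha_j, \alpha_j) \, |a_j|^2} \right)^{1/2}.
\]
This defines a smooth map $\Psi \colon \cA \times V \to \bC^n$,
$(q, p) \mapsto z$. By \eqref{a} we have $I_j = (\alpha_j^\vee, x)$, that is,
\begin{equation}\label{m&x}
    \mom \circ \Psi = x.
\end{equation}
In particular, $x$ takes values in $V_+$.

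\subsection{Canonical property}
The next proof uses the discrete time Toda equation \eqref{discrete_Toda}. Its
relation to relativistic Toda chains and to principal minors is known; see
\cite{Su90, Wi15}.

\begin{PROPOSITION}\label{PROPOSITION:canonical}
We have $\Psi^* \omega_0 = \omega$.
\end{PROPOSITION}

\begin{proof}
The set $\cR$ of those $\tau \in V_\bC$ for which $e^\tau$ is regular is open
and connected. On $\cR \times V_\bC$ consider the holomorphic functions
\begin{equation}\label{F}
    F_{j, m}(\tau, \eta)
    = \Delta_j \big( \nu(e^{-\tau})^T \, e^{\eta + m \tau} \, \nu(e^\tau) \big)
    = \sum_\mu c_{j, \mu}(\tau) \, e^{(\mu, \eta + m \tau)}
    \qquad (m \in \bZ).
\end{equation}
The sum runs over the weights of the $j$th fundamental representation. The
coefficients are holomorphic, and $c_{j, \varpi_j} = 1$. Put
\[
    X_m = \sum_{j = 1}^n \ln(F_{j, m}) \, \alpha_j^\vee.
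\]
Although $X_m$ is multivalued, $\dd X_m$ and $e^{(\alpha_j, X_m)}$ are
single-valued and meromorphic.

Consider the real locus $\tau = 2 \pi \ri q$, $\eta = 2 y$, with $q \in \cA$
and $y \in V$. The automorphism $g \mapsto (g^*)^T$ sends $t$ to $t^{-1}$ and
$L(t)$ to $L(t^{-1})$. Hence $\nu(t)^* = \nu(t^{-1})^T$, and
$F_{j, m} = \Delta_j(g^* t^m g)$ on this locus. So \eqref{x} and \eqref{a} say
that
\begin{equation}\label{discrete_Toda}
    \frac{F_{j, m + 1} F_{j, m - 1}}{F_{j, m}^2} = 1 - e^{-(\alpha_j, X_m)}
\end{equation}
holds there for $m = 0$. The real locus is an open piece of a real form of
$V_\bC \times V_\bC$, so the identity holds on all of $\cR \times V_\bC$.
Replacing $\eta$ by $\eta + m \tau$ gives it for every $m$.

The logarithmic derivative of \eqref{discrete_Toda} reads
\[
    \dd X_{m + 1} - 2 \, \dd X_m + \dd X_{m - 1}
    = \sum_{j = 1}^n \dd \ln \big( 1 - e^{-(\alpha_j, X_m)} \big) \,
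        \alpha_j^\vee.
\]
Take the product $(\dd X_m \wedge \cdot \,)$ of both sides. The right side
contributes zero, since its $j$th coefficient is a multiple of
$\dd (\alpha_j^\vee, X_m)$. Therefore the meromorphic $2$-form
\[
    \Omega = (\dd X_m \wedge \dd X_{m + 1})
\]
does not depend on $m$.

We evaluate it on the open set where $\operatorname{Re} (\alpha_j, \tau) > 0$
for all $j$. There the highest weight dominates \eqref{F} as $m \to \infty$.
Locally uniformly, $\dd X_m = \dd \eta + m \, \dd \tau$ up to an exponentially
small error. Letting $m \to \infty$ gives
$\Omega = (\dd \eta \wedge \dd \tau)$ on this set, and hence everywhere.

Now restrict to the dense open part of the real locus where no $a_j$ vanishes.
By \eqref{shift}, the restriction of $(\dd \eta \wedge \dd \tau)$ is
$4 \pi \ri \, \omega$. On the other hand, $\dd X_0 = 2 \, \dd x$ and
$\dd X_1 - \dd X_0 = \sum_j \dd \ln(a_j) \, \alpha_j^\vee$. Since $|a_j|$ is a
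function of $I_j = (\alpha_j^\vee, x)$, we get
\[
    \Omega = 2 \sum_{j = 1}^n \dd I_j \wedge \dd \ln(a_j)
    = 4 \pi \ri \sum_{j = 1}^n \dd I_j \wedge \dd \theta_j.
\]
The claim follows by continuity.
\end{proof}

\subsection{Global estimates}
For $y, y' \in V$ write $y' \preceq y$ if $(\varpi_j, y') \leq (\varpi_j, y)$
for all $j$. Let $p^+$ be the unique point of $W p \cap V_+$. Then
$(\varpi_j, p^+)$ is the largest of the numbers $(\mu, p)$ with
$\mu \in W \varpi_j$. We also recall the standard fact that
\begin{equation}\label{convex_hull}
    p \in \conv(W y) \iff p^+ \preceq y
    \qquad (p \in V, \; y \in V_+).
\end{equation}
Put $\delta = \frac{1}{2} \ln(2) \sum_{\alpha \in \Phi_+} \alpha^\vee$. This
vector lies in $V_+$, and $0 \preceq \delta$.

\begin{THEOREM}\label{THEOREM:AA}
The map $\Psi \colon \cA \times V \to \bC^n$ is a symplectomorphism. For all
$q \in \cA$ and $p, p' \in V$, the function $x = \mom \circ \Psi$ satisfies
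\begin{equation}\label{estimates}
    p^+ \preceq x(q, p) + \delta
    \quad \text{and} \quad
    x(q, p + p') \preceq x(q, p) + (p')^+.
\end{equation}
\end{THEOREM}

\begin{proof}
In the $j$th fundamental representation, $e^{p'}$ has operator norm
$e^{(\varpi_j, (p')^+)}$. So the second estimate follows from \eqref{x}.

Next, bound the norm in \eqref{x} from below by the norm of one component, of
weight $\mu \in W \varpi_j$. Lemma~\ref{LEMMA:extremal} and \eqref{g} give
\[
    (\varpi_j, x) \geq (\mu, p)
    - \frac{1}{2} \sum_{\alpha \in \Phi_+} |(\mu, \alpha^\vee)| \,
        \lambda_\alpha.
\]
The sum $\sum_{\alpha \in \Phi_+} |(\mu, \alpha^\vee)|$ is the same for all
$\mu \in W \varpi_j$. Hence this inequality can be written as
\begin{equation}\label{lower_bound}
    (\varpi_j, x + \delta) \geq (\mu, p)
    + \frac{1}{2} \sum_{\alpha \in \Phi_+} |(\mu, \alpha^\vee)| \,
        \ln \frac{1}{\sin \pi (\alpha, q)}.
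\end{equation}
Every term of the last sum is non-negative. Maximizing over $\mu$ yields the
first estimate.

Suppose that $x$ stays bounded. By the first estimate so does $p$. Every
positive coroot pairs nontrivially with some $\varpi_j$, so \eqref{lower_bound}
then keeps each $\sin \pi (\alpha, q)$ away from zero. Thus $\Psi$ is proper.
By Proposition~\ref{PROPOSITION:canonical} it is a local diffeomorphism, and
hence a covering map. Its domain is connected and $\bC^n$ is simply connected,
so $\Psi$ is a diffeomorphism.
\end{proof}

The Hamiltonians of the chain are the class functions of $\cL(a)$, and they
depend on $q$ only. So $\Psi^{-1}$ is a global action-angle map for the chain,
and \eqref{x} solves its equations of motion.

\section{Toric domains}\label{SECTION:Domains}
By \eqref{estimates}, the positions $x$ are close to $p^+$ on a large scale.
After rescaling, $\Psi$ therefore carries $\cA \times D$ approximately onto
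$X_D$. It remains to remove the error.

\subsection{Exhaustions}
The following lemma is a two-sided version of a familiar limit argument for
symplectic embeddings; compare \cite{LMS13, PV15}.

\begin{LEMMA}\label{LEMMA:exhaustion}
Let $\Psi_\eps \colon M \to M'$, $\eps > 0$, be a smooth family of
symplectomorphisms between simply connected manifolds. Let
$\cO_\eps \subseteq M$ be open and put $\cO'_\eps = \Psi_\eps(\cO_\eps)$.
Suppose that both $\cO_\eps$ and $\cO'_\eps$ increase as $\eps$ decreases. Then
$\cO = \bigcup_\eps \cO_\eps$ and $\cO' = \bigcup_\eps \cO'_\eps$ are
symplectomorphic.
\end{LEMMA}

\begin{proof}
Call a map \emph{admissible} if it has the form
\[
    f = \chi \circ \Psi_\eps \circ \psi^{-1} \colon
    \psi(\cO_\eps) \to \chi(\cO'_\eps),
\]
where $\psi$ and $\chi$ are symplectomorphisms of $\cO$ and $\cO'$,
respectively. Let $C$ be a compact subset of the domain of $f$, and let
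$E \subseteq \cO$ be compact. We claim that some admissible map is defined on
$C \cup E$ and agrees with $f$ on $C$.

Choose $\eps' < \eps$ with $\psi^{-1}(E) \subseteq \cO_{\eps'}$. The isotopy
$\Psi_s \circ \Psi_\eps^{-1}$, with $s$ running from $\eps$ down to $\eps'$, is
Hamiltonian because $M'$ is simply connected. Since
$\psi^{-1}(C) \subseteq \cO_s$ for all these $s$, the union of the sets
$\Psi_s(\psi^{-1}(C))$ is a compact subset of $\cO'$. Multiply the Hamiltonian
by a function that equals one near this subset and has compact support in
$\cO'$. The resulting flow gives a symplectomorphism $\gamma$ of $\cO'$ with
$\gamma \circ \Psi_\eps = \Psi_{\eps'}$ on $\psi^{-1}(C)$. The admissible map
$(\chi \circ \gamma^{-1}) \circ \Psi_{\eps'} \circ \psi^{-1}$ proves the claim.

The hypotheses are symmetric in $M$ and $M'$. Applying the claim to $f^{-1}$,
we can therefore also enlarge the range so that it contains a given compact
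subset of $\cO'$, without changing $f$ on $C$.

Alternate these two steps. We obtain admissible maps $f_k$ and increasing
compact subsets $C_k$ of their domains with $f_{k + 1} = f_k$ on $C_k$. We can
arrange that the interiors of the $C_k$ cover $\cO$ and that the sets
$f_k(C_k)$ cover $\cO'$. The map that equals $f_k$ on $C_k$ is then a bijective
local symplectomorphism from $\cO$ to $\cO'$.
\end{proof}

\subsection{Products with an alcove}

\begin{THEOREM}\label{THEOREM:main}
For every reduced crystallographic root system and every balanced open set
$D \subseteq V$, the Lagrangian product $\cA \times D$ is symplectomorphic to
the toric domain
\[
    X_D = \Big\{\, z \in \bC^n \;\Big|\;
        \sum_{j = 1}^n \pi |z_j|^2 \varpi_j \in D \,\Big\}.
\]
\end{THEOREM}

\begin{proof}
For $\eps > 0$ define
\[
    \Psi_\eps(q, p) = \sqrt{\eps} \, \Psi(q, p / \eps),
    \qquad
    \xi_\eps(q, p) = \eps \big( x(q, p / \eps) + \delta \big) \in V_+.
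\]
By Theorem~\ref{THEOREM:AA}, the maps $\Psi_\eps$ form a smooth family of
symplectomorphisms $\cA \times V \to \bC^n$, and
$\xi_\eps = \mom \circ \Psi_\eps + \eps \delta$. So $\Psi_\eps$ carries the
first of the open sets
\[
    \cO_\eps = \{\, (q, p) \mid \xi_\eps(q, p) \in D \,\},
    \qquad
    \cO'_\eps = \{\, z \mid \mom(z) + \eps \delta \in D \,\}
\]
onto the second. For $\eps' < \eps$, the estimates \eqref{estimates} give
\begin{equation}\label{monotone}
    p^+ \preceq \xi_{\eps'}
    \preceq \frac{\eps'}{\eps} \, \xi_\eps
        + \Big( 1 - \frac{\eps'}{\eps} \Big) p^+
    \preceq \xi_\eps.
\end{equation}
In particular, $\xi_{\eps'}(q, p) \to p^+$ as $\eps' \to 0$.

Since $D$ is balanced, it is $W$-invariant. By \eqref{convex_hull}, whenever it
contains $y \in V_+$, it contains every $y' \in V_+$ with $y' \preceq y$. Thus
\eqref{monotone} shows that the sets $\cO_\eps$ lie in $\cA \times D$ and
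increase as $\eps$ decreases. Their union is $\cA \times D$, because $D$ is
open. Similarly, $0 \preceq \delta$ implies that the sets $\cO'_\eps$ increase
to $X_D$. Lemma~\ref{LEMMA:exhaustion} completes the proof.
\end{proof}

\begin{COROLLARY}\label{COROLLARY:ellipsoids}
Let $\mu = \sum_j m_j \alpha_j^\vee \in V_+$ with all $m_j > 0$, and let
\[
    D = \{\, p \in V \mid (w \mu, p) < 1 \text{ for all } w \in W \,\}.
\]
Then the open polytope $\cA \times D$ is symplectomorphic to the ellipsoid
$\sum_j m_j \pi |z_j|^2 < 1$.
\end{COROLLARY}

\begin{proof}
For $y \in V_+$ the largest of the numbers $(w \mu, y)$ is $(\mu, y)$, and
$(\mu, \mom(z)) = \sum_j m_j I_j$.
\end{proof}

For example, let $\Phi$ be irreducible and let $\mu$ be the coroot of the
highest root. Then $D$ is a dilate of the Voronoi cell of the coroot lattice,
and the $m_j$ are the dual Kac labels. In types $A_n$ and $C_n$ we obtain balls,
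the former being those of \cite{ORS}. In type $E_8$ the coefficients are
$2, 2, 3, 3, 4, 4, 5, 6$.

The theorem also determines capacities. The domain $X_D$ is monotone: it is
stable under decreasing any of the $|z_j|$. On bounded monotone toric domains,
all normalized symplectic capacities equal the capacity of the largest round
ball centred at the origin that they contain. This is proved in \cite{GHR22}
for $n = 2$ and in \cite{CGH} in general. For bounded convex $W$-invariant $D$,
every normalized capacity of $\cA \times D$ is therefore
\[
    \sup \{\, s > 0 \mid s \varpi_j \in D \text{ for all } j \,\}.
\]
For the Euclidean unit ball this number is $1 / \max_j |\varpi_j|$.

\subsection{The $24$-cell}
Write $B(s) = \{ I_1 + I_2 < s \} \subset \bC^2$. For $z \in \bC$ let
$\| z \|_1$ and $\| z \|_\infty$ be the sum and the maximum of
$|\operatorname{Re} z|$ and $|\operatorname{Im} z|$. The open regular $24$-cell
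with vertices $\pm e_k \pm e_l$ $(k \neq l)$ is
\[
    Z = \{\, (z_1, z_2) \in \bC^2 \mid \| z_1 \|_\infty < 1, \;
        \| z_2 \|_\infty < 1, \; \| z_1 \|_1 + \| z_2 \|_1 < 2 \,\}.
\]
Its polar, with vertices $\pm e_k$ and
$(\pm \frac12, \pm \frac12, \pm \frac12, \pm \frac12)$, is the $24$-cell of
\cite{CH21}. The interior of the polar is $(1 + \ri)^{-1} Z$.

\begin{THEOREM}\label{THEOREM:24cell}
$Z$ is symplectomorphic to $B(4)$. Consequently, the interior of its polar is
symplectomorphic to $B(2)$.
\end{THEOREM}

\begin{proof}
Let $w$ be a smooth positive function of mean one on $\bR / \bZ$. The circle
diffeomorphisms $h_s(\theta) = \int_0^\theta (1 - s + s w)$, $0 \leq s \leq 1$,
form the flow of a time-dependent vector field $v_s$. For a constant $b$, the
time-one map of the Hamiltonian $(I - b) v_s(\theta)$ is
\begin{equation}\label{lift}
    (I, \theta) \mapsto
    \Big( b + \frac{I - b}{w(\theta)}, \; h_1(\theta) \Big).
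\end{equation}
Here Hamilton's equations are taken with $\dot \theta = v_s(\theta)$.

\emph{Step 1: changing coordinates in each plane.} We have
$2 \| z \|_1^2 = I / w_0(\theta)$ with $w_0$ continuous and positive. Its mean
is one, since $\{ 2 \| z \|_1^2 < 1 \}$ has area one. Formula \eqref{lift} with
$b = 0$ and $w = w_0$ defines an area-preserving homeomorphism $\kappa$ of
$\bC$. It commutes with positive dilations and satisfies
$I \circ \kappa = 2 \| z \|_1^2$. Approximate $w_0$ uniformly by smooth
functions of mean one, and cut off the Hamiltonians near the origin. This gives
symplectomorphisms of $\bC$ that converge to $\kappa$, with inverses converging
to $\kappa^{-1}$, uniformly on compact sets.

\emph{Step 2: slicing $Z$.} Fix $z_2$ with $r = \| z_2 \|_1 < 1$. The slice of
$Z$ is the square $\| z_1 \|_\infty < 1$ with four corner triangles of leg $r$
removed. It is convex, contains $\{ \| z_1 \|_1 < 1 \}$, and has area
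$4 - 2 r^2$. The same holds with the indices exchanged, and every point of $Z$
satisfies $\| z_1 \|_1 < 1$ or $\| z_2 \|_1 < 1$. Hence
$(\kappa \times \kappa)(Z) = Y(e_0)$, where
\[
    Y(e) = \{ I_2 < 2, \; I_1 < 2 + e(I_2, \theta_1) \}
        \cup \{ I_1 < 2, \; I_2 < 2 + e(I_1, \theta_2) \},
\]
and $e_0 \geq 0$ is a continuous function on $[0, 2] \times \bR / \bZ$ with
\begin{equation}\label{mean}
    \int_0^1 e_0(J, \theta) \, \dd \theta = 2 - J.
\end{equation}
In particular $e_0(2, \theta) = 0$. So $e_0$ is a uniform limit of functions
$e = (2 - J) \, w(J, \theta)$, where $w$ is smooth and positive on
$[0, \infty) \times \bR / \bZ$, has mean one for each $J$, and equals one for
$J$ near $2$ and beyond. Indeed, smooth $e_0 / (2 - J)$ away from $J = 2$, and
interpolate linearly to the constant $1$ where both $e_0$ and $2 - J$ are small.

\emph{Step 3: for such $e$, the set $Y(e)$ is a ball.} Let $v_s(J, \theta)$ be
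the vector field attached to $w(J, \cdot)$. Let $\chi(I)$ be a smooth function
that vanishes for $I \leq 1$ and equals one for $I \geq 3/2$. The Hamiltonian
\[
    \chi(I_1) \, (I_1 - 2) \, v_s(I_2, \theta_1)
\]
is smooth on $\bC^2$. Its flow preserves $I_2$, and is complete because
$\dot I_1$ grows at most linearly in $I_1$. The flow also preserves the set
$\{ I_1 < 2 \}$, and it is the identity where $I_2 \geq 2$. Where $I_1 \geq 2$,
its time-one map acts on $(I_1, \theta_1)$ by \eqref{lift} with $b = 2$. So
this map carries $Y(e) \cap \{ I_2 < 2 \}$ onto $B(4) \cap \{ I_2 < 2 \}$ and
fixes the rest of $Y(e)$. Composing it with the analogous map for the exchanged
indices, we get a symplectomorphism of $\bC^2$ that carries $Y(e)$ onto $B(4)$.

\emph{Step 4: exhaustion.} If $e$ is close to $e_0$, then $Y(e)$ contains a
given compact subset of $Y(e_0)$ and lies in a given neighbourhood of its
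closure. By Steps 1 and 3, for each $\eps > 0$ there is thus a
symplectomorphism $\Theta$ of $\bC^2$ with
\[
    (1 - \eps) Z \subseteq \Theta(B(4)) \subseteq (1 + \eps) Z.
\]
Rescaling gives symplectic embeddings $f_k \colon \overline{B(s_k)} \to Z$ with
$s_k \uparrow 4$, whose images exhaust $Z$, and such that the image of $f_k$
lies in $f_{k + 1}(B(s_{k + 1}))$.

We finish as in \cite{LMS13}. By McDuff's theorem \cite{Mc91}, the space of
symplectic embeddings of a closed $4$-ball into an open $4$-ball is connected.
Hence $f_{k + 1}^{-1} \circ f_k$ extends to a compactly supported
symplectomorphism of $B(s_{k + 1})$. Precomposing $f_{k + 1}$ with it, we
arrange inductively that $f_{k + 1}$ extends $f_k$. The union of these maps is
a symplectomorphism $B(4) \to Z$.
\end{proof}

\section{Discussion}\label{SECTION:Discussion}
By Coxeter's classification, Theorem~\ref{THEOREM:main} covers every bounded
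Euclidean polytope whose dihedral angles are submultiples of $\pi$. It does not
extend to all polytopes whose facet reflections have linear parts generating a
finite group. For a regular pentagon this group is dihedral, and it preserves
the pentagon turned by a right angle. The product of these two pentagons is the
counterexample of \cite{HO}. Its normalized capacities do not all agree, so it
is not a monotone toric domain.

Several questions remain. We used the balanced condition through the
monotonicity \eqref{monotone}, and we do not know whether \eqref{main} holds
for every star-shaped $W$-invariant open set. In dimensions above four, our
results do not decide whether Balitskiy's product of a regular simplex and a
permutohedron \cite{Ba20} is a ball. The proof of Theorem~\ref{THEOREM:24cell}
depends on the area identity \eqref{mean}, and it leaves the other Zoll
polytopes of \cite{CH21} untouched. Finally, in type $C_n$ we have used only
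the member $\kappa = 0$ of the family of chains in \cite{Pu19}. It would be
interesting to know which domains appear when the boundary coupling is kept and
rescaled together with the momenta.

\end{document}
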